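\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathrm{II}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Number of moduli of irregular varieties]{The number of moduli of varieties of maximal Albanese dimension}
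\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp upper bound for the number of moduli of an arbitrary variety of general type and of maximal Albanese dimension. It answers, in every dimension, a problem that goes back to Castelnuovo. When the Albanese map is birational onto its image, we also prove a sharp bound of the shape that Castelnuovo proposed, with no condition on the singularities of the image. When the Albanese map is finite, we determine the best coefficient of the canonical volume in such a bound.

The moduli are counted by deforming the variety while fixing the periods of some $1$-forms. The passage to the volume rests on a sharp Clifford inequality for all plurigenera, which we obtain from \'etale covers and from Frobenius thickenings of curves in abelian varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

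\section{Introduction}

By Riemann's count, the number of moduli of a smooth projective curve $X$ of genus $g \ge 2$ is
\begin{equation} \label{riemann}
M(X) = 3g-3 = P_2(X).
\end{equation}
In higher dimension deformations can be obstructed and the second cohomology of the tangent bundle need not vanish. The Riemann--Roch theorem then gives no upper bound for the number of moduli.

This paper extends \eqref{riemann}, as a sharp inequality, to all varieties of general type whose Albanese map is generically finite. Along with it we obtain
\begin{itemize}
\item[(i)] a sharp bound in terms of the geometric genus when the Albanese map is birational onto its image;
\item[(ii)] sharp bounds for the number of moduli and for all plurigenera in terms of the volume when the Albanese map is finite.
\end{itemize}

We work over $\CC$, except in the proof of Theorem \ref{curve}.

\subsection{Castelnuovo's problem}

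In 1949 Castelnuovo \cite{Castelnuovo} claimed that an irregular surface without irrational pencils has at most $p_g+2q$ moduli. Catanese \cite{Catanese} disproved this by examples with about $4p_g$ moduli. He proved the bound $p_g+3q-3$ when $q \ge 3$ and the wedge product of some pair of $1$-forms has a reduced and irreducible divisor. For arbitrary minimal surfaces of general type he proved the bound $10\chi+3K^2+108$. Reider \cite{Reider} obtained further bounds of Castelnuovo's type, again under additional hypotheses. See \cite{MP} for a survey of irregular surfaces.

Hypotheses of this kind restrict the way in which the $1$-forms degenerate. The problem that remains is the following.

\medskip
\emph{Find a sharp upper bound for the number of moduli of an $n$-dimensional variety of general type and of maximal Albanese dimension, with no assumption on the ramification of the Albanese map.}
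\medskip

\begin{defi} \label{moduli}
Let $X$ be a smooth projective variety of general type. Consider smooth projective families $\CX \to T$ over irreducible varieties such that $X$ is a fiber, and such that every fiber is birational to only countably many fibers. The \emph{number of moduli} $M(X)$ is the supremum of $\dim T$.
\end{defi}

If $K_X$ is ample, then $M(X)$ is the dimension of the moduli space at the point $[X]$. Our first result solves the above problem.

\begin{theorem} \label{main}
Let $X$ be a smooth projective variety of dimension $n \ge 2$, of general type and of maximal Albanese dimension. Then
$$
M(X) \le P_2(X) - p_g(X) + h^{n-1,0}(X) + n\, q(X) - \binom{n+1}{2}.
$$
Equality holds for every double cover of an abelian variety branched along a smooth ample divisor.
\end{theorem}

For $n=1$ the right hand side is $3g-3$. For a minimal surface it is $K_X^2+2q-2$. We know of no earlier sharp bound in this generality for $n \ge 3$.

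The double covers in Theorem \ref{main} have about $2^n p_g$ moduli. The next result shows that this failure of Castelnuovo's prediction can only come from the degree of the Albanese map.

\begin{theorem} \label{birational}
In the setting of Theorem \ref{main}, suppose that the Albanese map of $X$ is birational onto its image. Then
$$
M(X) \le p_g(X) + (n+1)\, q(X) - \binom{n+2}{2}.
$$
Equality holds for every smooth ample divisor in an abelian variety of dimension $n+1$.
\end{theorem}

The Albanese image may have arbitrary singularities here, including in codimension one. For surfaces the bound is $p_g+3q-6$.

We now compare $M(X)$ with the canonical volume. Set
$$
\eta(X) := n\, q(X) - \binom{n+1}{2} + \sum_{i=0}^{n-2} (-1)^{n-i} h^{i,0}(X).
$$
This number plays the role of Castelnuovo's term $2q$. It equals $2q-2$ for surfaces and $4q-7$ for $3$-folds. With it, Theorem \ref{main} reads
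\begin{equation} \label{maineta}
M(X) \le P_2(X) - \chi(X, \omega_X) + \eta(X).
\end{equation}

\begin{theorem} \label{volume}
Let $X$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(1)] If the Albanese map of $X$ is finite, then
$$
M(X) \le \frac{2^{n-1}}{n!} \vol(K_X) + \eta(X).
$$
For every $n$, equality holds for varieties of arbitrarily large volume and fixed $\eta$.
\item[(2)] The same inequality holds if $n=2$, or if $n=3$ and $X$ has a Gorenstein minimal model.
\item[(3)] In all cases,
$$
M(X) \le \frac{2^{n}}{n!} \vol(K_X) + \eta(X).
$$
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} is sharp and unconditional, but its translation into the volume is not complete. Outside the cases (1) and (2), we determine the best coefficient of the volume only up to a factor of two. See Question \ref{final}.
\end{remark}

\begin{remark}
For $n \ge 3$ one should not expect a bound in terms of $\chi(X, \omega_X)$ and $q(X)$. There are $3$-folds of general type and of maximal Albanese dimension with $\chi(X, \omega_X)=0$, $q(X)=3$ and arbitrarily many moduli. The hypothesis on the Albanese dimension cannot be dropped from Theorem \ref{main} either. Both points are explained in Section \ref{examples}.
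\end{remark}

\subsection{Clifford inequality for plurigenera}

The Severi inequality $\vol(K_X) \ge 2\,n!\,\chi(X, \omega_X)$ for varieties of maximal Albanese dimension is due to Pardini \cite{Pardini} for surfaces, and to Barja \cite{Barja} and Zhang \cite{Zhang} in general. For $m \ge 2$, the results of \cite{Barja, BPS} give $P_m(X) \le m^n \vol(K_X)/n!$. Part (1) of Theorem \ref{volume} needs the sharp form of this estimate.

\begin{theorem} \label{plurigenera}
Let $X$ be a smooth projective variety of general type and of dimension $n \ge 2$ whose Albanese map is finite. Then
$$
\chi(X, mK_X) \le \frac{m^n+(m-1)^n}{2\,n!} K_X^n \qquad (m \ge 1)
$$
and
$$
\chi(X, mK_X) - \chi(X, (m-1)K_X) \le \frac{m^n-(m-2)^n}{2\,n!} K_X^n \qquad (m \ge 2).
$$
All these inequalities are equalities for the double covers in Theorem \ref{main}.
\end{theorem}

Here $K_X$ is nef and big, so $\chi(X, mK_X) = P_m(X)$ for $m \ge 2$. The case $m=1$ is the Severi inequality. For surfaces that inequality is equivalent to $c_2 \le 2c_1^2$, and letting $m \to \infty$ extends it in this second form.

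\begin{coro} \label{chern}
In the setting of Theorem \ref{plurigenera}, we have $c_2(X) K_X^{n-2} \le 2K_X^n$.
\end{coro}

\subsection{Idea of the proof}

\subsubsection{Isoperiodic deformations}
The integrals of $n$ general $1$-forms present $X$ locally as a branched cover of $\CC^n$. We deform $X$ together with the forms and keep their periods fixed. The motion of the branch locus is then recorded by a holomorphic form of top degree on each component of the ramification divisor. If all these forms vanish, the deformation is birationally trivial. Since the ramification divisor is a canonical divisor, the forms are counted by $P_2$. For Theorem \ref{birational} we use $n+1$ forms, and the motion is recorded by a canonical form on $X$ itself.

\subsubsection{Key estimate}
Let $a: C \to A$ be a morphism from a curve to an abelian variety. Following \cite{Barja}, the \emph{continuous rank} of a line bundle $L$ on $C$ is
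$$
h^0_a(C, L) := \min \{ h^0(C, L \otimes a^*P) \mid P \in \Pic^0(A) \}.
$$
We bound it in terms of the normal bundle of $C$.

\begin{theorem}[Clifford inequality for curves in abelian varieties] \label{curve}
Let $C$ be a smooth connected projective curve, and let $A$ be an abelian variety of dimension $q \ge 2$. Let $a: C \to A$ be unramified and birational onto its image. Suppose that $N = a^*T_A/T_C$ is filtered by subbundles whose successive quotients are line bundles of degrees $d_1, \ldots, d_{q-1}$. Then every line bundle $L$ on $C$ satisfies
$$
h^0_a(C, L) \le \int_{[0,1]^{q-1}} \Big( \deg L - \sum_{i} u_i d_i \Big)_+ du.
$$
\end{theorem}

To prove Theorem \ref{plurigenera}, we pass to an \'etale cover on which $|K_X|$ is base point free, cut it down to a curve by canonical divisors, and apply Theorem \ref{curve} at the last step.

\subsection{Comparison with other methods}

The idea of studying deformations through the $1$-forms and their periods is Castelnuovo's, and it underlies \cite{Catanese, Reider}. Bounding a family of covers by the canonical series of the branch locus is also classical. For $n=1$, our argument is the familiar description of the isoperiodic foliation by relative periods; see \cite{McMullen}. We differ from a direct estimate of $h^1(X, T_X)$ in that we work at a general point of an actual family and only up to birational equivalence. As a result, multiple components of the ramification divisor count once, and divisors contracted by the Albanese map can be ignored. The price is that we bound the dimension of the moduli space, and not that of its tangent space.

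The use of isogenies to improve a linear system is Pardini's idea \cite{Pardini}. The proofs of the Severi inequality cited above slice $X$ by divisors pulled back from the Albanese variety. We slice by canonical divisors, which is made possible by a theorem of Chen--Jiang \cite{CJ} and Lombardi--Popa--Schnell \cite{LPS}. The filtration by truncated symmetric powers in the proof of Theorem \ref{curve} is a variant of the canonical filtration of a Frobenius direct image \cite{Sun}.

\subsection{Notation and conventions}

For a smooth projective variety $X$ of dimension $n$, we write $h^{i,0} = h^0(X, \Omega_X^i)$, $q = h^{1,0}$, $p_g = h^{n,0}$ and $P_m = h^0(X, mK_X)$. The Albanese map is $a: X \to A$. For a real number $x$, we write $x_+ = \max\{x, 0\}$.

Suppose that $a$ is generically finite. A prime divisor $Z$ on a smooth birational model of $X$ is \emph{essential} if $\dim a(Z) = n-1$. Such a divisor is not contracted in the Stein factorization of $a$, so it appears on every smooth model.

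\subsection{Structure of the paper}

Section \ref{isoperiodic} constructs the isoperiodic families and proves a rigidity statement for them. Section \ref{dimension} bounds their dimension. Theorem \ref{curve} is proved in Section \ref{frobenius} and Theorem \ref{plurigenera} in Section \ref{clifford}. The remaining results are deduced in Section \ref{proofmain}. Section \ref{examples} contains the examples, which establish all the assertions about equality. Section \ref{question} poses a question.

\section{Isoperiodic families} \label{isoperiodic}

In this section and the next, $X$ is as in Theorem \ref{main} and $\CX \to T$ is a family as in Definition \ref{moduli}. We treat two cases together:
\begin{itemize}
\item \textbf{Case I}: $k=n$;
\item \textbf{Case II}: $k=n+1$, and $a$ is birational onto its image.
\end{itemize}
In Case II we have $q \ge n+1$, because $X$ is of general type.

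\subsection{Construction} \label{construction}

Hodge numbers and plurigenera are constant in the family \cite{Siu}. A general fiber is of maximal Albanese dimension, since the non-vanishing of a wedge product of $n$ one-forms is an open condition. In Case II its Albanese map is also birational onto the image. Indeed, if that map has degree $\delta$, then by specialization $a_*[X]$ is $\delta$ times an integral cycle. We may therefore shrink $T$, and we assume that it is smooth and that every fiber satisfies the hypotheses.

Let $T'$ be the variety of tuples $(t, \alpha_1, \ldots, \alpha_k)$, where $t \in T$ and the $\alpha_i$ are linearly independent $1$-forms on $X_t$ with
$$
\omega := \alpha_1 \wedge \cdots \wedge \alpha_n \ne 0.
$$
Then $\dim T' = \dim T + kq$. Pull $\CX$ back to $T'$, take a log resolution of the divisor of $\omega$, and shrink $T'$. We obtain a smooth projective family $\CX' \to T'$, fiberwise birational to the pullback, on which the divisor of $\omega$ has relative simple normal crossing support. After shrinking again, we may assume that a component of this divisor in a fiber remains essential, or remains inessential, as the fiber moves.

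Fix a general point $b \in T'$, and replace $T'$ by a small ball around $b$. Over the ball, the components $\CZ_1, \ldots, \CZ_r$ of the divisor of $\omega$ are smooth with connected fibers. The cohomology of the fibers is trivialized, so there is a holomorphic period map
$$
T' \longrightarrow H^1(X'_b, \CC)^k, \qquad (t, \alpha_1, \ldots, \alpha_k) \longmapsto ([\alpha_1], \ldots, [\alpha_k]).
$$
A relative polarization gives a symplectic form on $H^1(X'_b, \CC)$, and the classes $[\alpha_i]$ span an isotropic subspace. Linearly independent isotropic $k$-tuples form a manifold of dimension $2kq - \binom{k}{2}$. Hence the fiber of the period map through $b$ has dimension at least $\dim T - kq + \binom{k}{2}$ at every point. Let $S_0$ be a small ball in the smooth locus of this fiber, taken with its reduced structure. Set $S = S_0 \times \CC^k$, with coordinates $c_1, \ldots, c_k$ on the second factor. Then
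\begin{equation} \label{dimS}
\dim S \ge \dim T - kq + \binom{k+1}{2}.
\end{equation}

Let $\CX_S \to S$ be the pullback of $\CX'$. Choose a holomorphic section $o$ of $\CX'$ over $S_0$, and define by integration along the fibers
$$
F_i(x) = c_i + \int_{o}^{x} \alpha_i, \qquad 1 \le i \le k.
$$
These are multivalued holomorphic functions on $\CX_S$. Their periods are constant, so each $dF_i$ is a single-valued holomorphic $1$-form on $\CX_S$.

\subsection{The horizontal vector field}

Let $\Delta \subset S$ be an embedded disc with coordinate $\tau$, and let $\CX_\Delta$ be the family over it. We keep the notation $\CZ_j$ for the induced divisors. There is a unique meromorphic vector field $\xi$ on $\CX_\Delta$ with
$$
\xi(\tau) = 1, \qquad \xi(F_1) = \cdots = \xi(F_n) = 0.
$$
It is holomorphic outside the divisors $\CZ_j$.

\begin{prop} \label{rigidity}
Suppose that $\xi(F_i) = 0$ for all $1 \le i \le k$. Then $\xi$ has a pole along some $\CZ_j$ whose fibers are essential.
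\end{prop}

\begin{proof}
Suppose not. Let $\CX_\Delta \to \CY$ be the first map in the Stein factorization of the relative Albanese map. The space $\CY$ is normal and proper over $\Delta$. The map $\CX_\Delta \to \CY$ is an isomorphism over an open set that is dense in every fiber, and it contracts every $\CZ_j$ whose fibers are inessential. Thus $\xi$ is holomorphic on $\CY$ outside a subset of codimension at least two. By normality it is a derivation of $\CO_\CY$.

A derivation of a complex space generates a local flow \cite{Kaup}. Since $\CY \to \Delta$ is proper and $\xi(\tau) = 1$, this flow identifies nearby fibers of $\CY$. Hence all fibers of $\CX_\Delta$ are birational to one another. By Definition \ref{moduli}, the disc $\Delta$ maps to a single point $t \in T$.

It follows that $\CY = Y \times \Delta$, where $Y$ is the Stein factorization of the Albanese map of $X_t$. As $Y$ is birational to a variety of general type, its automorphism group is finite, and it has no nonzero vector field. Therefore $\xi = \partial/\partial\tau$ on $Y \times \Delta$, and the functions $F_i$ do not depend on $\tau$. So the forms $\alpha_i$ are constant along $\Delta$, which means that $\Delta$ maps to a point of $S_0$. The $c_i$ are then constant as well. This contradicts the fact that $\Delta$ is embedded in $S$.
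\end{proof}

\section{The dimension of an isoperiodic family} \label{dimension}

\subsection{General forms along essential divisors}

\begin{lemma} \label{rank}
Let $X$ be a smooth projective $n$-fold of maximal Albanese dimension, and let $\alpha_1, \ldots, \alpha_n$ be general $1$-forms. Let $Z$ be an essential component of the divisor of $\alpha_1 \wedge \cdots \wedge \alpha_n$. Then the $\alpha_i$ generate $\Omega^1_Z$ at a general point of $Z$.
\end{lemma}

\begin{proof}
Let $U \subset X$ be the open set where $da$ is injective. Its complement contains finitely many essential divisors $Z$, and they do not depend on the forms. For each of them $H^0(X, \Omega^1_X)$ generates $\Omega^1_Z$ generically, and so do $n$ general forms.

Now suppose that $Z$ meets $U$. Then $q > n$. For $x \in U$, regard $T_xX$ as a subspace of $\Lie(A)$, and let
$$
\II_x: \mathrm{Sym}^2\, T_xX \longrightarrow \Lie(A)/T_xX
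$$
be the second fundamental form. It is not identically zero, since $a(X)$ generates $A$ and is different from $A$. The common kernel $\Lambda \subset \Lie(A)$ of the $\alpha_i$ is a general point of the Grassmannian $G$ of subspaces of dimension $q-n$. The variety
$$
I = \{ (x, [v], \Lambda) \mid x \in U, \ \Lambda \in G, \ 0 \ne v \in T_xX \cap \Lambda \}
$$
is irreducible of dimension $\dim G + n-1$. Let $I^0 \subset I$ be the open subset where $H := T_xX + \Lambda$ is a hyperplane and $\II_x(v, v) \notin H/T_xX$. It is not empty, because for fixed $x$ and $v$ every hyperplane containing $T_xX$ occurs as $H$.

The fiber of $I \setminus I^0$ over a general $\Lambda$ thus has dimension at most $n-2$. So a general point $x \in Z$ comes from a point $(x, [v], \Lambda) \in I^0$. The common kernel of the $\alpha_i$ on $T_xX$ is $\CC v$. The derivative of $\alpha_1 \wedge \cdots \wedge \alpha_n$ in the direction $v$ is a nonzero multiple of the class of $\II_x(v, v)$ in $\Lie(A)/H$, and this class is nonzero. Hence $v$ is not tangent to $Z$, as required.
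\end{proof}

We return to the notation of Section \ref{construction}. Let $\CZ_j$ have essential fibers, and choose a general point $z_j$ of its fiber over $b$. By Lemma \ref{rank}, after reordering, $\alpha_1, \ldots, \alpha_{n-1}$ form a basis of the cotangent space of that fiber at $z_j$. Let $m-1 \ge 1$ be the multiplicity of $\CZ_j$ in the divisor of $\omega$. We take the ball $T'$ small enough for the finitely many points $z_j$.

For any disc $\Delta \subset S$ we then have coordinates $(x_1, \ldots, x_{n-1}, y, \tau)$ on $\CX_\Delta$ near $z_j$ in which $\CZ_j = \{y=0\}$ and
\begin{equation} \label{normalform}
F_i = x_i \quad (i < n), \qquad F_n = \phi(x, \tau) + y^m.
\end{equation}
Indeed, let $\phi$ be the restriction of $F_n$ to $\CZ_j$. Then $F_n - \phi$ is a unit times the $m$-th power of a local equation of $\CZ_j$, and we absorb the unit into $y$. In these coordinates
\begin{equation} \label{xi}
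\xi = \frac{\partial}{\partial \tau} - \frac{\phi_\tau}{m y^{m-1}} \frac{\partial}{\partial y}, \qquad \phi_\tau := \frac{\partial \phi}{\partial \tau}.
\end{equation}
Thus $\xi$ has no pole along $\CZ_j$ if $\phi_\tau = 0$.

\subsection{Case I}

\begin{prop} \label{caseI}
Let $k=n$, and let $Z_j$ be the fiber of $\CZ_j$ over $b$. Then
$$
\dim S \le \sum_{j=1}^r p_g(Z_j).
$$
\end{prop}

\begin{proof}
Restrict the form $dF_1 \wedge \cdots \wedge dF_n$ to the family $\CZ_j$ over $S$. Given $v \in T_sS$, contract this form with a local lift of $v$ and restrict the result to the fiber $Z_{j,s}$. The fiber has dimension $n-1$, so the choice of the lift does not matter. We obtain linear maps
$$
\sigma_s: T_sS \longrightarrow \bigoplus_{j} H^0(Z_{j,s}, \omega_{Z_{j,s}}),
$$
which form a holomorphic map of vector bundles on $S$.

If the proposition fails, then on some open set $\ker \sigma$ contains a nowhere vanishing holomorphic vector field. Let $\Delta$ be an integral disc of this field. Over $\Delta$, the form $dF_1 \wedge \cdots \wedge dF_n$ restricts to zero on every $\CZ_j$. By \eqref{normalform}, this gives $\phi_\tau = 0$ for every $\CZ_j$ with essential fibers. By \eqref{xi}, we get a contradiction to Proposition \ref{rigidity}.
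\end{proof}

\subsection{Case II}

\begin{prop} \label{caseII}
In Case II, we have $\dim S \le p_g(X)$.
\end{prop}

\begin{proof}
Contraction of $dF_1 \wedge \cdots \wedge dF_{n+1}$ defines in the same way linear maps from $T_sS$ to the space of canonical forms on the fiber of $\CX_S$ over $s$. If $\dim S > p_g(X)$, we find a disc $\Delta$ such that this $(n+1)$-form vanishes on $\CX_\Delta$. Equivalently, $\xi(F_{n+1}) = 0$.

It follows that $\xi$ is holomorphic wherever $\alpha_1, \ldots, \alpha_{n+1}$ generate the cotangent space of the fiber. On the open set where $da$ is injective, $n+1$ general forms do so outside codimension two. By Proposition \ref{rigidity}, it remains to exclude a pole along $\CZ_j$ when $Z_j$ is essential and $da$ is not injective along $Z_j$. There are finitely many such divisors on the fiber, and they do not depend on the forms.

Use the coordinates \eqref{normalform}. The Albanese map is birational onto its image, so for general $(x, y)$ it separates the $m$ points $(x, \zeta y)$ with $\zeta^m=1$. As $\alpha_{n+1}$ is general, $F_{n+1}$ separates them on the fiber over $b$. The same holds on all fibers if the ball $T'$ is small. Therefore the holomorphic function
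$$
\delta = \prod_{\substack{\zeta^m = \zeta'^m = 1 \\ \zeta \ne \zeta'}} \big( F_{n+1}(x, \zeta y, \tau) - F_{n+1}(x, \zeta' y, \tau) \big)
$$
is not identically zero. Since $m \ge 2$, we can write $\delta = y^e u$ with $e \ge 1$ and $u|_{y=0} \not\equiv 0$.

By \eqref{xi}, the field $\xi$ is invariant under $y \mapsto \zeta y$. So it annihilates each factor of $\delta$, and
$$
0 = \xi(\delta) = y^e u_\tau - \frac{\phi_\tau}{m} \left( e\, y^{e-m} u + y^{e-m+1} u_y \right).
$$
The coefficient of $y^{e-m}$ gives $\phi_\tau = 0$. Thus $\xi$ has no pole along $\CZ_j$.
\end{proof}

\section{A Clifford inequality for curves in abelian varieties} \label{frobenius}

This section proves Theorem \ref{curve}.

\subsection{Reduction to positive characteristic}

Spread out $a$, $L$ and the filtration of $N$ over a finitely generated subring of $\CC$. By specialization we obtain the same data over $\overline{\mathbb{F}}_p$ for arbitrarily large primes $p$, with the hypotheses and the degrees unchanged. By semicontinuity on the dual abelian scheme, $h^0_a(C, L)$ does not decrease. We now work over $\overline{\mathbb{F}}_p$.

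Denote Frobenius twists by a prime, and let $F: A \to A'$ and $F_C: C \to C'$ be the relative Frobenius morphisms. Set
$$
W = C' \times_{A'} A.
$$
The projection $\pi: W \to C'$ is finite and flat of degree $p^q$. There is a morphism $\iota = (F_C, a): C \to W$. For $P \in \Pic^0(A')$, put $L'_P = L' \otimes a'^*P$.

\begin{lemma} \label{lower}
For general $P$, we have $h^0(W, \pi^*L'_P) = p^q\, h^0_a(C, L)$.
\end{lemma}

\begin{proof}
Let $\CP$ be the Poincar\'e bundle on $A' \times \Pic^0(A')$, and let $\Gamma \subset \Pic^0(A')$ be the kernel of the isogeny dual to $F$. It is a finite subscheme of length $p^q$. The Fourier--Mukai transform exchanges direct and inverse images under dual isogenies \cite{Mukai}. Hence $F_*\CO_A$ is the direct image to $A'$ of $\CP|_{A' \times \Gamma}$. It follows that $H^0(W, \pi^*L'_P)$ is the space of sections of $L' \otimes (a' \times \mathrm{id})^*\CP$ over $C' \times (P+\Gamma)$.

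Over a dense open subset of $\Pic^0(A')$, the direct images of this line bundle are locally free and commute with base change. The zeroth one has rank $h^0_a(C, L)$ there. For general $P$, the finite scheme $P+\Gamma$ lies in this open subset, and the lemma follows.
\end{proof}

\subsection{Filtration by the order of vanishing}

For a vector bundle $E$, let $\bigoplus_j T^jE$ be the quotient of the symmetric algebra of $E$ by the ideal generated by the $p$-th powers of local sections of $E$. It is locally free, with a basis of monomials in which all exponents are less than $p$.

\begin{lemma} \label{upper}
We have
$$
h^0(W, \pi^*L'_P) \le \sum_j h^0(C, F_C^*L'_P \otimes T^jN^*).
$$
\end{lemma}

\begin{proof}
Over a dense open subset of $C$ the map $a$ is an embedding, say with ideal $\mathcal{I}$. There $W$ is the subscheme of $A$ defined by the $p$-th powers of the sections of $\mathcal{I}$. The graded pieces of the $\mathcal{I}$-adic filtration of $\CO_W$ are the bundles $T^jN^*$.

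Filter $H^0(W, \pi^*L'_P)$ by the $\mathcal{I}$-adic order at the generic point. Since $\pi$ is flat, a nonzero section is nonzero at that point. The leading term of a section $s$ of order $j$ is a rational section of $F_C^*L'_P \otimes T^jN^*$. It suffices to prove that it is regular on $C$.

Let $\partial_1, \ldots, \partial_q$ be a basis of invariant vector fields on $A$, and let $\theta_1, \ldots, \theta_q$ be the dual forms. The $\partial_i$ commute and act on $\CO_W$ as $\CO_{C'}$-linear derivations. Hence they act on $\pi^*L'_P$. As $a$ is unramified, $N^*$ is a subbundle of $a^*\Omega^1_A$, and so $T^jN^*$ is a subbundle of $T^j(a^*\Omega^1_A)$. The latter has the basis $\theta^\beta$ with $|\beta| = j$ and $0 \le \beta_i < p$. By the Leibniz rule, the leading term of $s$ is
$$
\sum_{\beta} \frac{\iota^*(\partial^\beta s)}{\beta!}\, \theta^\beta.
$$
Each coefficient is a regular section of $\iota^*\pi^*L'_P = F_C^*L'_P$. A regular section that lies generically in a subbundle lies in it everywhere.
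\end{proof}

\subsection{Proof of Theorem \ref{curve}}

The filtration of $N$ induces a filtration of $\bigoplus_j T^jN^*$. Its quotients are line bundles of degrees $-\sum_i \beta_i d_i$, one for each $\beta \in \{0, \ldots, p-1\}^{q-1}$. The bundle $F_C^*L'_P$ has degree $p \deg L$, and a line bundle of degree $e$ on $C$ has at most $e_+ + 1$ independent sections. Lemmas \ref{lower} and \ref{upper} therefore give
$$
h^0_a(C, L) \le \frac{1}{p^{q-1}} \sum_{\beta} \Big( \deg L - \sum_i \frac{\beta_i}{p} d_i \Big)_+ + \frac{1}{p}.
$$
The same bound holds for the original complex curve. The first term on the right is a Riemann sum for the integral in the theorem, and we conclude by letting $p \to \infty$. \qed

\section{Proof of Theorem \ref{plurigenera}} \label{clifford}

In this section $X$ is of general type and $a: X \to A$ is finite.

\subsection{An \'etale cover and a flag}

We use the following result \cite{CJ, LPS}. If $a: X \to A$ is a morphism from a smooth projective variety to an abelian variety, then there is an isogeny $\varphi: \tilde{A} \to A$ such that $\varphi^*a_*\omega_X$ is globally generated.

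Since $a$ is the Albanese map, $X \times_A \tilde{A}$ is connected. Passing to this cover multiplies $K_X^n$ and all $\chi(X, mK_X)$ by $\deg \varphi$. So we may assume that $a: X \to A$ is a finite morphism to an abelian variety of dimension $q$, and that $a_*\omega_X$ is globally generated. Then $H^0(X, \omega_X)$ surjects onto the sections of $\omega_X$ over every scheme-theoretic fiber of $a$. In particular, $|K_X|$ is base point free, and every subscheme of length two in a fiber of $a$ imposes two conditions on it.

Choose general members $D_1, \ldots, D_{n-1} \in |K_X|$, and put
$$
X_0 = X, \qquad X_j = D_1 \cap \cdots \cap D_j, \qquad C = X_{n-1}, \qquad d = K_X^n.
$$
By Bertini's theorem, each $X_j$ is smooth and connected. We have $\deg(K_X|_C) = d$ and $\deg K_C = nd$.

\begin{lemma} \label{immersion}
The map $a|_C$ is unramified and birational onto its image.
\end{lemma}

\begin{proof}
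Since $a$ is finite, its restriction to any subvariety of $X$ is generically an immersion. Hence the locus where $\dim \ker da \ge e$ has dimension at most $n-e$. It follows that the tangent directions killed by $da$ form a family of dimension at most $n-1$. The pairs of distinct points in a fiber of $a$ form a family of dimension at most $n$.

Each of these subschemes of length two imposes $2(n-1)$ conditions on $(D_1, \ldots, D_{n-1})$. As $2(n-1) \ge n$, the curve $C$ contains none of the first kind and only finitely many of the second kind.
\end{proof}

\subsection{The estimate on the curve}

For a function $f$, write $\nabla f(m) = f(m) - f(m-1)$. Set
$$
\Phi(m) = \frac{m_+^n + (m-1)_+^n}{2\,n!}.
$$

\begin{prop} \label{oncurve}
For every $m \in \ZZ$, we have $h^0_a(C, mK_X|_C) \le d\, \nabla^{n-1}\Phi(m)$.
\end{prop}

\begin{proof}
The bundle $N = a^*T_A/T_C$ is globally generated and has degree $nd$. The differential of $a$ gives a generically injective map
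$$
N_{C/X} = \CO_C(K_X)^{\oplus (n-1)} \longrightarrow N.
$$
Saturate the images of the first $1, 2, \ldots, n-1$ summands. Complete this to a full flag of $N$ by adding global sections one at a time and saturating. Each of the first $n-1$ quotients receives a nonzero map from $\CO_C(K_X)$, and each remaining quotient has a nonzero section. So their degrees satisfy
\begin{equation} \label{simplex}
d_i \ge d \quad (i \le n-1), \qquad d_i \ge 0 \quad (i \ge n), \qquad \sum_i d_i = nd.
\end{equation}

By Lemma \ref{immersion}, Theorem \ref{curve} applies. Its right hand side is a convex function of $(d_i)$, so on the simplex \eqref{simplex} it is largest at a vertex. Up to renaming the variables, at a vertex the sum $\frac{1}{d}\sum u_id_i$ is either
$$
2u_1 + u_2 + \cdots + u_{n-1} \qquad \text{or} \qquad u_1 + u_2 + \cdots + u_{n-1} + u_n.
$$
The second expression is the average of the first and of the one obtained from it by replacing $u_1$ with $u_n$. By convexity, the first gives an integral at least as large. Thus
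\begin{equation} \label{vertex}
h^0_a(C, mK_X|_C) \le d \int_{[0,1]^{n-1}} (m - 2u_1 - u_2 - \cdots - u_{n-1})_+ \, du.
\end{equation}

Repeated integration gives
$$
\int_{[0,1]^{n-1}} (m - u_1 - \cdots - u_{n-1})_+ \, du = \nabla^{n-1} \Big( \frac{m_+^n}{n!} \Big).
$$
Splitting the range of $2u_1$ into $[0,1]$ and $[1,2]$, we see that the integral in \eqref{vertex} is the average of this quantity at $m$ and at $m-1$. That average is $\nabla^{n-1}\Phi(m)$.
\end{proof}

\subsection{Going up the flag}

Fix a very general $P \in \Pic^0(A)$, and set
$$
f_j(m) = h^0(X_j, \CO_{X_j}(mK_X) \otimes a^*P).
$$
These functions vanish for $m<0$, as do the functions $\nabla^j\Phi$. Restriction from $X_{j-1}$ to $X_j$ gives $\nabla f_{j-1} \le f_j$. Hence, if $f_j \le d\,\nabla^j\Phi$, then
$$
f_{j-1}(m) \le \sum_{i \le m} f_j(i) \le d\, \nabla^{j-1}\Phi(m).
$$
Starting from Proposition \ref{oncurve}, we obtain $f_j \le d\,\nabla^j\Phi$ for all $j$. In particular,
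$$
f_0 \le d\,\Phi \qquad \text{and} \qquad \nabla f_0 \le f_1 \le d\,\nabla\Phi.
$$

Finally, $f_0(m) = \chi(X, mK_X)$ for all $m \ge 1$. For $m \ge 2$ this follows from the Kawamata--Viehweg vanishing theorem. For $m=1$ it follows from generic vanishing for the finite map $a$ \cite{GL}. This proves both inequalities. The equality case is checked in Section \ref{double}. \qed

\section{Proof of main results} \label{proofmain}

\subsection{The number of moduli}

\begin{proof}[Proof of Theorem \ref{main}]
Take any family as in Definition \ref{moduli}. By \eqref{dimS} and Proposition \ref{caseI},
$$
\dim T \le \sum_j p_g(Z_j) + nq - \binom{n+1}{2}.
$$
Here the $Z_j$ lie on the smooth variety $X' = X'_b$, which has the same $P_2$ and the same $h^{i,0}$ as $X$. The reduced divisor $R = \sum_j Z_j$ has simple normal crossings, so $\bigoplus_j \omega_{Z_j}$ is a subsheaf of $\omega_R$. The exact sequence
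$$
0 \longrightarrow \omega_{X'} \longrightarrow \omega_{X'}(R) \longrightarrow \omega_R \longrightarrow 0
$$
then gives
$$
\sum_j p_g(Z_j) \le h^0(X', K_{X'}+R) - p_g(X) + h^1(X', \omega_{X'}).
$$
The last term equals $h^{n-1,0}(X)$. Since $R$ is contained in a canonical divisor, $h^0(X', K_{X'}+R) \le P_2(X)$. This proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
Combine Proposition \ref{caseII} with \eqref{dimS} for $k=n+1$.
\end{proof}

\subsection{Volume inequality}

\begin{proof}[Proof of Theorem \ref{volume}]
By \eqref{maineta}, we need to bound $P_2(X) - \chi(X, \omega_X)$.

For (1), apply the second inequality of Theorem \ref{plurigenera} with $m=2$.

For (2), apply the Riemann--Roch theorem on the minimal model. It shows that $P_2 - \chi(X, \omega_X)$ equals $\vol(K_X)$ if $n=2$, and equals $\frac{1}{2}\vol(K_X) + 2\chi(X, \omega_X)$ if $n=3$. In the second case, the Severi inequality $\vol(K_X) \ge 12\chi(X, \omega_X)$ \cite{Barja, Zhang} bounds it by $\frac{2}{3}\vol(K_X)$.

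For (3), we use three known facts. First, $\chi(X, \omega_X) \ge 0$ \cite{GL}. Second, on a variety of general type $h^0(X, \omega_X^{2} \otimes P)$ does not depend on $P \in \Pic^0(X)$ \cite{HP}. Third, on a variety of maximal Albanese dimension every line bundle $L$ satisfies $\vol(L) \ge n! \min_P h^0(X, L \otimes P)$ \cite{Barja, BPS}. The last two give $P_2(X) \le 2^n \vol(K_X)/n!$.
\end{proof}

\subsection{Chern number inequality}

\begin{proof}[Proof of Corollary \ref{chern}]
Put $x = m - \frac{1}{2}$. By the Riemann--Roch theorem,
$$
\chi(X, mK_X) = \frac{K_X^n}{n!} x^n + \frac{(2c_2(X) - K_X^2) K_X^{n-2}}{24\,(n-2)!} x^{n-2} + O(x^{n-3}).
$$
The first upper bound in Theorem \ref{plurigenera} is
$$
\frac{K_X^n}{n!} x^n + \frac{K_X^n}{8\,(n-2)!} x^{n-2} + O(x^{n-3}).
$$
Comparing the coefficients of $x^{n-2}$ gives the result.
\end{proof}

\section{Examples and further remarks} \label{examples}

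\subsection{Double covers of abelian varieties} \label{double}

Let $L$ be an ample line bundle on an abelian variety $A$ of dimension $n \ge 2$, and put $\ell = L^n/n!$. Let $a: X \to A$ be the double cover defined by a smooth divisor $B \in |2L|$. Then $K_X = a^*L$ and $a_*\CO_X = \CO_A \oplus L^{-1}$. It follows that
$$
K_X^n = 2\,n!\,\ell, \qquad \chi(X, mK_X) = (m^n + (m-1)^n)\,\ell.
$$
Thus equality holds throughout Theorem \ref{plurigenera}.

We also have $p_g = \ell+1$ and $h^{i,0} = \binom{n}{i}$ for $i<n$. Hence $\eta(X) = \binom{n+1}{2}-1$, and the bounds in Theorem \ref{main} and Theorem \ref{volume}(1) both equal
$$
2^n \ell - 1 + \binom{n+1}{2}.
$$
The pair $(A, L)$ moves in $\binom{n+1}{2}$ moduli, and $\dim |2L| = 2^n\ell-1$. Since $a$ is the Albanese map, the birational class of $X$ determines $A$, and it determines $B$ up to translation. Only finitely many translates of $B$ lie in $|2L|$. So $M(X)$ attains the bound.

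\subsection{Divisors in abelian varieties}

Let $X$ be a smooth ample divisor in an abelian variety $A$ of dimension $n+1 \ge 3$, and put $\ell = h^0(A, \CO_A(X))$. The inclusion is the Albanese map, and $q = n+1$, $p_g = \ell+n$. The bound in Theorem \ref{birational} is
$$
\ell - 1 + \binom{n+2}{2}.
$$
As above, it is attained by moving $A$ and moving $X$ in its linear system.

\subsection{Remark on the Euler characteristic}

Let $C_1, C_2, C_3$ be bielliptic curves of genera $g_i \ge 2$. Let $X$ be a resolution of the quotient of $C_1 \times C_2 \times C_3$ by the diagonal involution. This is the example of Ein and Lazarsfeld \cite{EL}. It is of general type and of maximal Albanese dimension, with $q=3$ and $\chi(X, \omega_X) = 0$. The branch locus of its Albanese map determines the three double covers up to countably many choices. Hence $M(X) \ge \sum_i (2g_i-2)$, which is unbounded.

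\subsection{Remark on the Albanese dimension}

Let $X$ be a double cover of $\PP^2$ branched along a smooth curve of degree $2e$, where $e \ge 4$. Then $q=0$, $K_X^2 = 2(e-3)^2$, and
$$
M(X) \ge \binom{2e+2}{2} - 9 = 2e^2+3e-8 > K_X^2 - 2.
$$
So the inequality of Theorem \ref{main} fails for these surfaces.

\section{A question on plurigenera} \label{question}

The finiteness of the Albanese map was used only to construct the curve $C$ in Section \ref{clifford}. In general $|K_X|$ may have base points on every \'etale cover, and that construction is not available.

\begin{ques} \label{final}
Does every smooth projective $n$-fold $X$ of general type and of maximal Albanese dimension satisfy
$$
P_2(X) - \chi(X, \omega_X) \le \frac{2^{n-1}}{n!} \vol(K_X)\,?
$$
\end{ques}

The answer is positive in the following cases:
\begin{enumerate}
\item $n \le 2$, by the Riemann--Roch theorem;
\item $n=3$ and $X$ has a Gorenstein minimal model, by the Severi inequality;
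\item the Albanese map of $X$ is finite, by Theorem \ref{plurigenera}.
\end{enumerate}
By \eqref{maineta}, a positive answer in general would remove the factor of two in Theorem \ref{volume}(3).

\end{document}
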